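\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\newcommand{\gal}{\textnormal{Gal}}
\newcommand{\Out}{\textnormal{Out}}
\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\res}{\textnormal{res}}
\newcommand{\bfa}{{\mathbf a}}
\newcommand{\bfn}{{\mathbf n}}
\newcommand{\bfT}{{\mathbf T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title{Irreducibility in prescribed degrees and embedding problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 12E30, 12E25; Secondary 20B05}

\begin{abstract}
Bary-Soroker proved that polynomials over a field $K$ have irreducible specializations if their embedding problem has a suitable solution over a PAC extension $M$ of $K$. We relax the condition on the solution. When $\gal(M)$ is free of rank $e$, we then replace it by a condition on the degrees alone, which is necessary and sufficient for $K=M$. In particular, Hilbert's irreducibility theorem holds over $K$ in every degree divisible neither by $2^{e+1}$ nor by the $e$th power of an odd prime, and it fails over $M$ in every other degree.
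\end{abstract}
\maketitle

\section{Introduction and results}
Let $K$ be a field and let $\bfT=(T_1,\ldots,T_r)$, with $r\geq1$ arbitrary. By a \textbf{family} over $K$ we mean pairwise non-associate irreducible polynomials
\[
f_1(\bfT,X),\ldots,f_s(\bfT,X)\in K[\bfT,X]
\]
that are separable in $X$, of degrees $n_i=\deg_Xf_i\geq1$. A point $\bfa\in K^r$ is an irreducible specialization if every $f_i(\bfa,X)$ is irreducible over $K$. We call $K$ \textbf{Hilbertian in degrees} $\bfn=(n_1,\ldots,n_s)$ if every family of these degrees has a Zariski dense set of irreducible specializations. The Hilbertian fields are those with this property for all $\bfn$. We are concerned with how much of it survives over other fields.

Bary-Soroker \cite{BS10} found a source of irreducible specializations in pseudo algebraically closed (PAC) extensions. Following Jarden and Razon \cite{JR}, one calls $M/K$ PAC if $\nu(V(M))$ meets $K^r$ whenever $\nu\colon V\to\mathbb{A}^r$ is a dominant separable map from an absolutely irreducible $M$-variety of dimension $r\geq1$. The basic examples are the fixed fields $K_s(\boldsymbol\sigma)$, with $K$ countable and Hilbertian. For almost all $\boldsymbol\sigma\in\gal(K)^e$ this field is PAC over $K$ \cite{JR}, and its absolute Galois group is free profinite of rank $e$ \cite[Theorem~18.5.6]{FJ}.

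Given a family, let $F$ be the splitting field of $f=f_1\cdots f_s$ over $K(\bfT)$, let $\Omega_i\subseteq F$ be the set of roots of $f_i$, and put
\[
L=F\cap K_s,\qquad H=\gal(F/K(\bfT)),\qquad A=\gal(F/L(\bfT)),\qquad G=H/A=\gal(L/K).
\]
An extension $M$ of $K$ gives a restriction map $\mu\colon\gal(M)\to G$, which need not be surjective. The preimage $H_M\leq H$ of its image is the Galois group of $f$ over $M(\bfT)$. A \textbf{solution over $M$} of the associated embedding problem is a homomorphism $\eta\colon\gal(M)\to H$ that lifts $\mu$.

\begin{theorem}[{Bary-Soroker \cite[Theorem~1.2]{BS10}}]\label{thm:old}
Let $M/K$ be a PAC extension and let $H_0$ be the image of a solution over $M$. Suppose that there are roots $x_i\in\Omega_i$ and a group $A\leq C\leq H_M$ with $(H_0\cap C)x_i=Cx_i$ for all $i$. Then the irreducible specializations are Zariski dense in $K^r$.
\end{theorem}

We first weaken the hypothesis. A subgroup $D\leq H$ is a \textbf{supplement} if $DA=H$. A solution is \textbf{forcing} if every supplement that contains its image is transitive on every $\Omega_i$.

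\begin{theorem}\label{thm:crit}
Let $M/K$ be a PAC extension and let $f_1,\ldots,f_s$ be a family over $K$.
\begin{enumerate}
\item[(a)] If there is a forcing solution over $M$, then the irreducible specializations are Zariski dense in $K^r$.
\item[(b)] Suppose that $s=1$ and that one root of $f$ generates $F$. Then there is a forcing solution over $M$ if and only if $f$ has a Zariski dense set of irreducible specializations over every field $K\subseteq K'\subseteq M$ over which it is irreducible.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:old}
Part (a) contains Theorem~\ref{thm:old}, and is obtained by the same method. Indeed, the hypothesis of that theorem gives $Ax_i\subseteq H_0x_i$, so a supplement $D\geq H_0$ satisfies $\Omega_i=DAx_i\subseteq Dx_i$.
\end{remark}

To use either criterion one has to compute $H$ and find a solution. Our main result removes both tasks when $\gal(M)$ is free. Write $v_p(n)$ for the exponent of a prime $p$ in $n$, and $n_{(p)}=p^{v_p(n)}$. We say that $\bfn$ is \textbf{$e$-admissible} if for every prime $p$
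\begin{equation}\label{eq:A}
\sum_{i:\ p\mid n_i}(n_i)_{(p)}<
\begin{cases}p^{e}&\text{if $p$ is odd,}\\ 2^{e+1}&\text{if $p=2$,}\end{cases}
\end{equation}
and if, in case $e=2$,
\begin{equation}\label{eq:B}
\text{there are no $i\neq j$ with $12\mid n_i$ and $6\mid n_j$.}
\end{equation}
We call $(e,\bfn)$ \textbf{borderline} if $e=2$ and there are $i\neq j$ with $4\mid n_i$ and $2\mid n_j$.

\begin{theorem}\label{thm:main}
Let $M/K$ be a PAC extension such that $\gal(M)$ is free of finite rank $e\geq1$.
\begin{enumerate}
\item[(a)] $M$ is Hilbertian in degrees $\bfn$ if and only if $\bfn$ is $e$-admissible.
\item[(b)] If $\bfn$ is $e$-admissible and $(e,\bfn)$ is not borderline, then $K$ is Hilbertian in degrees $\bfn$. In the admissible borderline case the conclusion holds for the families over $K$ whose members stay irreducible over $M$.
\end{enumerate}
\end{theorem}

Nothing is assumed about the Galois group, the constant field $L$, or the characteristic. The borderline case does not occur if $s=1$ or $e\neq2$. We do not know whether the extra assumption made in that case is needed.

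\begin{remark}
Consider one polynomial of degree $n$. The least $e$ allowed by Theorem~\ref{thm:main} is at most $1+\log_2n$, and $e=2$ suffices for all squarefree $n$. In comparison, the proof of the Hilbertianity criterion \cite[Theorem~1.9]{BS10} uses a solution with image $H_M$, and $H_M$ may need $\lfloor n/2\rfloor$ generators.

The closest result in group theory is due to Tracey \cite{Tracey}, after work of Shepperd--Wiegold and of Lucchini: a transitive group of degree $n$ has a transitive subgroup with $1+\max_pv_p(n)$ generators. Together with Theorem~\ref{thm:old}, this covers a single polynomial with $L=K$ when $e>\max_pv_p(n)$. In general the images of the generators in $G$ are prescribed, and they need not generate $G$. Then no solution need be transitive, and Theorem~\ref{thm:old} may fail to apply to $M$ even when $e=2$ and $n$ is squarefree, see Section~\ref{sec:example}.
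\end{remark}

We prove Theorem~\ref{thm:main} by building a forcing solution along a chief series of $H$. The technique of counting lifts through a chief factor comes from Gasch\"utz \cite{Gas} and from Dalla Volta and Lucchini \cite{DVL}. The estimates we use depend on the classification of finite simple groups.

We give two applications. The first concerns the fields of Jarden and Razon.

\begin{corollary}\label{cor:random}
Let $K$ be a countable Hilbertian field and let $e\geq1$. For almost all $\boldsymbol\sigma\in\gal(K)^e$ and for every $n\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] Every field between $K$ and $K_s(\boldsymbol\sigma)$ is Hilbertian in degree $n$.
\item[(b)] $K_s(\boldsymbol\sigma)$ is Hilbertian in degree $n$.
\item[(c)] $2^{e+1}\nmid n$, and $p^e\nmid n$ for every odd prime $p$.
\end{enumerate}
\end{corollary}

The second is an analog of Schinzel's Hypothesis H. The analogs in \cite[Theorems~1.6 and~1.7]{BS10} rest on calculations of Galois groups, which require smooth curves or constant coefficients and restrict the characteristic. We restrict $\gal(M)$ and the degrees instead.

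\begin{corollary}\label{cor:schinzel}
Let $K$ have a PAC extension whose absolute Galois group is free of finite rank $e\geq3$. Let $f_1,\ldots,f_s\in K[T,X]$ be pairwise non-associate irreducible polynomials of positive degree in $X$, each having a nonzero partial derivative. Let $m\geq1$, and let $n_i$ be the largest value of $a+mb$ over the monomials $T^aX^b$ of $f_i$. If $\bfn$ is $e$-admissible, then all $f_i(T,g(T))$ are irreducible for a Zariski dense set of polynomials $g\in K[T]$ of degree $m$.
\end{corollary}

\section{Background}
All homomorphisms and cocycles are continuous.

\subsection{Geometric solutions and the lifting property}
Let $U\subseteq\mathbb{A}^r$ be the open set on which the leading coefficient and the discriminant of $f$ do not vanish. For $\bfa\in U(K)$, an $L$-place of $F$ over $\bfa$ defines a solution $\theta_\bfa\colon\gal(K)\to H$ over $K$. Changing the place conjugates $\theta_\bfa$ by an element of $A$. The action of $\gal(K)$ on $\Omega_i$ through $\theta_\bfa$ is isomorphic to its action on the roots of $f_i(\bfa,X)$. Hence $\bfa$ is an irreducible specialization exactly when $\theta_\bfa$ is transitive on every $\Omega_i$.

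The following is the lifting property \cite[Proposition~4.6]{BS09}, in the form used in \cite[\S2.3]{BS10}. Here $\res\colon\gal(M)\to\gal(K)$ is the restriction map.

\begin{proposition}\label{prop:lift}
Let $M/K$ be a PAC extension and let $\eta$ be a solution over $M$. Then for a Zariski dense set of $\bfa\in U(K)$ one can choose $\theta_\bfa$ with $\theta_\bfa\circ\res=\eta$.
\end{proposition}

For examples we need the regular solvability of split embedding problems with abelian kernel \cite[\S16.4]{FJ}.

\begin{proposition}\label{prop:real}
Let $L/K$ be a finite Galois extension whose group $G$ acts on a finite abelian group $A$. Then for some $r$ there is a Galois extension $F/K(\bfT)$ with group $A\rtimes G$ such that $F\cap K_s=L$ and restriction to $L$ is the projection onto $G$.
\end{proposition}

\subsection{Finite groups}
We use three consequences of the classification.
\begin{enumerate}
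\item[(F1)] If $V$ is a faithful irreducible $\F_p$-module of a finite group $J$, then $\dim H^1(J,V)\leq\frac12\dim V$ \cite{GH}.
\item[(F2)] Let $J$ be a finite group whose only minimal normal subgroup $N$ is non-abelian. Let $e\geq2$ and let $g_1,\ldots,g_e$ generate $J$ modulo $N$. Then at least half of the tuples in $Ng_1\times\cdots\times Ng_e$ generate $J$. (The proportion is independent of the $g_i$ by \cite{Gas}, it is positive by \cite{LM}, and it is then at least $\frac12$ by \cite{DL}.)
\item[(F3)] A non-abelian finite simple group $S$ satisfies $|\Out(S)|\leq\log_2|S|$ \cite{Kohl}.
\end{enumerate}

\begin{lemma}\label{lem:H1}
Let $V$ be a faithful irreducible $\F_pJ$-module of dimension $d\geq2$. Then $\dim H^1(J,V)\leq d-2$. If $J$ is solvable, then $H^1(J,V)=0$.
\end{lemma}

\begin{proof}
A nontrivial normal subgroup of $J$ fixes no nonzero vector. So it is not a $p$-group, and if its order is prime to $p$, then $H^1(J,V)=0$ by inflation-restriction. This proves the last assertion. For $d\geq3$ the bound follows from (F1). Let $d=2$; we may assume that $p$ divides $|J|$. By irreducibility $J$ contains two transvections with different axes, so it contains $\mathrm{SL}_2(p)$. Then $\{\pm1\}$, or the subgroup of order $3$ if $p=2$, is normal in $J$, and $H^1(J,V)=0$.
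\end{proof}

In the next three lemmas $S$ is a non-abelian finite simple group, and $\omega(n)=\sum_{p\mid\,|S|}v_p(n)$. The first of them is the standard count of \cite{DVL}.

\begin{lemma}\label{lem:kernels}
Let $J$ be a finite group whose only minimal normal subgroup is $N\cong S^b$, and let $\Gamma$ be free profinite of rank $e\geq2$. Then the surjective lifts $\Gamma\to J$ of a given epimorphism $\Gamma\to J/N$ have at least $|S|^{e-1}/(2|\Out(S)|)$ different kernels.
\end{lemma}

\begin{proof}
By (F2) there are at least $|N|^e/2$ surjective lifts. Two with the same kernel differ by an automorphism of $J$ that is trivial on $J/N$. Regard $J$ as a subgroup of $\Aut(N)$. Such an automorphism is conjugation by an element of $\Aut(N)$ whose image in $\Out(N)=\Out(S)\wr S_b$ centralizes $J/N$. As $J/N$ is transitive on the $b$ factors, an element of this centralizer is determined by its effect on the first factor. So there are at most $b|\Out(S)||N|$ such automorphisms. Finally, $|N|^{e-1}/b\geq|S|^{e-1}$.
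\end{proof}

\begin{lemma}\label{lem:factors}
If $S^m$ acts faithfully and transitively on a set $B$, then $m\leq\omega(|B|)$.
\end{lemma}

\begin{proof}
Let $m\geq1$. The orbits of the first factor $S'$ have a common length $b>1$. The kernel of the action on the set of these orbits is $S'\times N'$, where $N'$ is a product of $j\geq0$ other factors. The kernel of $N'$ on one $S'$-orbit is normal in $S^m$ and fixes a point, so it is trivial. Since $N'$ commutes with $S'$, it is semiregular on that orbit. Hence $|S|^j$ divides $b$, and $\omega(b)\geq1+j$. By induction $m-1-j\leq\omega(|B|/b)$.
\end{proof}

Recall that $4$ divides $|S|$ and that the largest prime divisor of $|S|$ is at least $5$.

\begin{lemma}\label{lem:ineq}
Let $\ell$ be the largest prime divisor of $|S|$, let $o=v_\ell(|\Out(S)|)$, and let $\tau$ be the sum of $4$ and the odd prime divisors of $|S|$. Then
\[
(5+4o)\,\tau\,|\Out(S)|\leq2|S|.
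\]
\end{lemma}

\begin{proof}
Suppose first that $x=\log_2|S|\geq14$. Each prime divisor $p$ of $|S|$ satisfies $p^2<|S|$, since $S$ has more than $p$ Sylow $p$-subgroups. So the summands of $\tau$ lie between $3$ and $|S|^{1/2}$, and their product divides $|S|$. Since $t/\log t$ increases for $t\geq3$, we get
\[
\tau\leq\frac{|S|^{1/2}}{\log|S|^{1/2}}\log|S|=2|S|^{1/2}.
\]
By (F3) it remains to see that $(5+4o)x\leq2^{x/2}$. If $o\leq1$, this follows from $9x\leq2^{x/2}$. If $o\geq2$, then $5+4o\leq5^o\leq x$ and $x\geq25$, so it follows from $x^2\leq2^{x/2}$.

Now let $|S|<2^{14}$. By \cite{Atlas}, $S$ is $\mathrm{PSL}_2(q)$ with $5\leq q\leq31$, or one of $\mathrm{Alt}(7)$, $\mathrm{PSL}_3(3)$, $\mathrm{PSU}_3(3)$, $M_{11}$. All of these have $o=0$. For $q=5,7,9$ the pair $(\tau,|S|/|\Out(S)|)$ is $(12,30)$, $(14,84)$, $(12,90)$, respectively. The other groups have $\tau\leq48$ and $|S|/|\Out(S)|\geq168$. The inequality holds in each case.
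\end{proof}

\section{Proof of Theorem~\ref{thm:crit}}
Let $\eta$ be a forcing solution over $M$, and let $\bfa$ be as in Proposition~\ref{prop:lift}. The image of $\theta_\bfa$ maps onto $G$ and contains the image of $\eta$. It is therefore transitive on every $\Omega_i$, which proves (a).

In (b) the group $H$ acts regularly on the roots. So $f$ is irreducible over an intermediate field $K'$ exactly when $K'\cap L=K$. For such a field the extension $M/K'$ is PAC, and $H$, $A$, $\mu$ are unchanged. Thus one implication follows from (a).

For the other, use Zorn's lemma to choose $K\subseteq K'\subseteq M\cap K_s$ maximal with $K'\cap L=K$. By assumption there is $\bfa\in U(K')$ for which $\theta_\bfa\colon\gal(K')\to H$ is surjective. Put $\eta=\theta_\bfa\circ\res$, and let $D$ be a supplement containing the image of $\eta$. The group $\theta_\bfa^{-1}(D)$ contains $\res(\gal(M))$ and maps onto $G$. Its fixed field therefore lies in $M$ and meets $L$ in $K$. By maximality this field is $K'$, so $D=H$. Hence $\eta$ is forcing.\qed

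\section{Proof of Theorem~\ref{thm:main}}
Throughout this section $\Gamma$ is a free profinite group of rank $e$. Conditions \eqref{eq:A} and \eqref{eq:B} are preserved when each $n_i$ is replaced by a divisor. If a group $D$ permutes a collection of sets, we write $D_B$ for the stabilizer of a member $B$. A superscript $B$ denotes the permutations induced on $B$.

\subsection{Abelian chief factors}

\begin{lemma}\label{lem:ab}
Let $e\geq2$, let $N$ be a normal $p$-subgroup of a finite group $E$, and let $\bar\eta\colon\Gamma\to E/N$ be an epimorphism. Let $Y_1,\ldots,Y_s$ be transitive $E$-sets whose cardinalities satisfy \eqref{eq:A} at the prime $p$, and also \eqref{eq:B} if $e=p=2$. Then $\bar\eta$ has a lift $\Gamma\to E$ that is transitive on every $Y_i$.
\end{lemma}

\begin{proof}
We use induction on $|N|$, the case $N=1$ being clear. Suppose that $E$ has a normal subgroup $1<V<N$. Induction gives a lift $\Gamma\to E/V$ that is transitive on the set of $V$-orbits of each $Y_i$. The preimage $E_1\leq E$ of its image is transitive on each $Y_i$, and we finish by applying induction to $V\lhd E_1$. So we may assume that $N=V$ is an irreducible $\F_p\Gamma$-module, of dimension $d$ say.

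Fix one lift $\eta_0$. The lifts are the maps $\eta_c(\gamma)=c(\gamma)\eta_0(\gamma)$, where $c$ runs over the $p^{de}$ cocycles in $Z^1(\Gamma,V)$. Let $C$ be the kernel of the action of $\Gamma$ on $V$, let $J=\Gamma/C$, and let $\Lambda$ be the group of restrictions $c|_C$. Then
\[
|\Lambda|=p^{de}/|Z^1(J,V)|.
\]
Each $\lambda\in\Lambda$ is a $\Gamma$-equivariant homomorphism $C\to V$, so it is zero or surjective.

Choose a $V$-orbit $B_i\subseteq Y_i$. Let $V_i$ be the kernel of $V$ on $B_i$, and put $\Gamma_i=\Gamma_{B_i}$ and $C_i=C\cap\Gamma_i$. Write $|B_i|=p^{k_i}$ and $t_i=v_p([\Gamma:\Gamma_i])$, so that $v_p(|Y_i|)=t_i+k_i$. The regular abelian group $V/V_i$ is its own centralizer in the symmetric group of $B_i$. Hence $\eta_0(C_i)$ acts on $B_i$ by translations, through a homomorphism $c_i\colon C_i\to V/V_i$. If $\lambda=c|_C$, then $\eta_c(C_i)$ acts through $c_i+\lambda\colon C_i\to V/V_i$. If this map is onto, then $\eta_c$ is transitive on $Y_i$. If not, then
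\begin{equation}\label{eq:bad}
\phi\circ(c_i+\lambda)=0\quad\text{on }C_i
\end{equation}
for some nonzero linear form $\phi$ on $V/V_i$.

Fix $i$ and $\phi$. The map $\lambda\mapsto\phi\circ\lambda$ embeds $\Lambda$ in $\mathrm{Hom}(C,\F_p)$. The number of homomorphisms $C\to\F_p$ that vanish on $C_i$ is a power of $p$ dividing $[C:C_i]=[C\Gamma_i:\Gamma_i]$, so it is at most $p^{t_i}$. Thus \eqref{eq:bad} has at most $p^{t_i}$ solutions $\lambda$. Taking $\phi$ up to scalars, we see that at most
\[
b=\sum_ip^{t_i}\frac{p^{k_i}-1}{p-1}
\]
elements of $\Lambda$ solve one of the equations \eqref{eq:bad}. We have to show that some element solves none.

Suppose that $d=1$. Then all $k_i\leq1$, so \eqref{eq:A} gives $b<p^{e-1}$ for odd $p$ and $b<2^e$ for $p=2$. The group $J$ is cyclic, and trivial if $p=2$. So $|Z^1(J,V)|$ is at most $p$, and is $1$ if $p=2$. In both cases $b<|\Lambda|$.

Suppose that $d\geq2$. By Lemma~\ref{lem:H1},
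\[
|\Lambda|\geq p^{d(e-2)+2}\geq p^{2e-2},\qquad\text{while}\qquad b\leq\sum_i\bigl(|Y_i|_{(p)}-1\bigr).
\]
So \eqref{eq:A} gives $b<|\Lambda|$ if $p$ is odd or $e\geq3$.

There remains the case $e=p=2$, $d\geq2$. Assume that every $\lambda$ solves an equation \eqref{eq:bad}; we shall contradict \eqref{eq:B}. The $2$-parts of the even $|Y_i|$ add up to at most $6$, and $b\geq|\Lambda|\geq4$. After renumbering, this forces $(t_1,k_1)=(0,2)$, $(t_2,k_2)=(0,1)$ and $b=|\Lambda|=4$. Each of the four equations then has exactly one solution, and these solutions are distinct.

Let $\lambda_1,\lambda_2,\lambda_3$ be the solutions that belong to the nonzero forms $\phi_1,\phi_2,\phi_3=\phi_1+\phi_2$ on $V/V_1$. Adding the three equations gives
\[
\phi_1\circ(\lambda_1+\lambda_3)=\phi_2\circ(\lambda_2+\lambda_3)
\]
on $C_1$, hence on $C$, since $t_1=0$. So the image of $(\lambda_1+\lambda_3,\lambda_2+\lambda_3)$ is a proper submodule of $V^2$ that projects onto both factors. It is the graph of an automorphism of $V$, which is not the identity because $\lambda_1\neq\lambda_2$. Thus the field $\mathrm{End}_\Gamma(V)$ is larger than $\F_2$. As $\Lambda$ is a vector space over it, it is $\F_4$.

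From $|\Lambda|=4$ we get $\dim H^1(J,V)=d-2$, so $d\in\{2,4\}$ by (F1). If $d=2$, then $J=\F_4^\times$. If $d=4$, then by Lemma~\ref{lem:H1} the group $J$ is a non-solvable subgroup of $\mathrm{GL}_2(4)\cong\Z/3\times\mathrm{Alt}(5)$, so it contains $\mathrm{SL}_2(4)$. In either case $\Gamma$ is transitive on the $\F_2$-hyperplanes of $V$, of which there are $3$ or $15$.

The group $\Gamma_2$ fixes the hyperplane $V_2$. The image of $c_1+\lambda_1$ in $V/V_1$ is $\Gamma_1$-invariant, because it is the group induced on $B_1$ by $C_1\lhd\Gamma_1$ under a lift. It is killed by $\phi_1$ and not by $\phi_2$, so it equals $\ker\phi_1$. Hence $\Gamma_1$ also fixes a hyperplane. It follows that $3$ divides $[\Gamma:\Gamma_1]$ and $[\Gamma:\Gamma_2]$. So $12$ divides $|Y_1|$ and $6$ divides $|Y_2|$, contrary to \eqref{eq:B}.
\end{proof}

\subsection{Non-abelian chief factors}
Here we work on a different orbit for each prime, and let the larger group $D$ combine the results.

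\begin{lemma}\label{lem:nonab}
Let $e\geq2$, let $N$ be a non-abelian minimal normal subgroup of a finite group $H$, and let $\bar\eta\colon\Gamma\to H/N$ be a homomorphism. Let $\Omega_1,\ldots,\Omega_s$ be transitive $H$-sets whose cardinalities $n_i$ satisfy \eqref{eq:A} for all $p$. Then $\bar\eta$ has a lift $\eta\colon\Gamma\to H$ with the following property. If $\eta(\Gamma)\leq D\leq H$ and $D$ is transitive on the set of $N$-orbits of $\Omega_i$, then $D$ is transitive on $\Omega_i$.
\end{lemma}

\begin{proof}
The group $N$ is a power of a simple group $S$. Let $\omega,\ell,o,\tau$ be as in Lemmas~\ref{lem:factors} and~\ref{lem:ineq}. We refer to the $N$-orbits as blocks, and we discard the $\Omega_i$ on which $N$ acts trivially.

\emph{Levels.} Let $E\leq H$ be the preimage of $\bar\eta(\Gamma)$, and write $N=N_1\times\cdots\times N_u$ with each $N_a$ minimal normal in $E$. The group $J_a=E/C_E(N_a)$ has a unique minimal normal subgroup, which we identify with $N_a$, and $\bar\eta$ induces an epimorphism $\Gamma\to J_a/N_a$. A lift $\eta$ of $\bar\eta$ induces lifts $\lambda_a\colon\Gamma\to J_a$ of these epimorphisms. Every tuple of lifts $(\lambda_a)$ arises in this way, since the images of the free generators can be multiplied by arbitrary elements of $N_1\times\cdots\times N_u$.

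Let $Q$ be a finite quotient of $\Gamma$ through which all homomorphisms $\Gamma\to H$ factor. Fix a chief series $1=Q_0<Q_1<\cdots$ of $Q$. Define the \emph{level} of a surjective $\lambda_a$ to be the least $j$ with $\lambda_a(Q_j)\neq1$. Then $\lambda_a$ maps $Q_j/Q_{j-1}$ isomorphically onto $N_a$, and its kernel in $Q$ is the centralizer of $Q_j/Q_{j-1}$. So the level determines the kernel. By Lemma~\ref{lem:kernels}, for each $a$ at least
\begin{equation}\label{eq:supply}
\frac{|S|^{e-1}}{2|\Out(S)|}
\end{equation}
different levels occur.

\emph{Choice of the lift.} The group $Q$ permutes the blocks through $\bar\eta$. Let $b_i$ be the size of a block of $\Omega_i$. For each prime $p$ dividing $|S|$ there is a block $B_{i,p}\subseteq\Omega_i$ with
\[
v_p([Q:Q_{B_{i,p}}])\leq v_p(n_i/b_i),
\]
because the orbit lengths add up to $n_i/b_i$. For $p\neq\ell$ put $P_{i,p}=Q_{B_{i,p}}$. For $B=B_{i,\ell}$, let $P_{i,\ell}$ be the kernel of the homomorphism $Q_B\to(H_B)^B/N^B$ induced by $\bar\eta$, and write $N^B\cong S^{m_i}$. The centralizer of $N^B$ in $(H_B)^B$ is semiregular, so the order of $(H_B)^B/N^B$ divides $b_i\,|\Out(S)|^{m_i}m_i!$. Since $\ell\geq5$, we get
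\[
v_\ell([Q:P_{i,\ell}])\leq v_\ell(n_i/b_i)+v_\ell(b_i)+om_i+\tfrac14(m_i-1).
\]

Call $j$ \emph{forbidden} if $p$ divides $[Q_j:(P_{i,p}\cap Q_j)Q_{j-1}]$ for some pair $(i,p)$. The product of these indices over all $j$ is $[Q:P_{i,p}]$, so the pair $(i,p)$ forbids at most $v_p([Q:P_{i,p}])$ levels. Call $a\neq a'$ \emph{adjacent} if, for some $i$, both $N_a$ and $N_{a'}$ act nontrivially on $B_{i,\ell}$. Each index is adjacent to at most $\sum_i(m_i-1)$ others.

We choose surjective lifts $\lambda_1,\ldots,\lambda_u$ in turn, so that the level $j(a)$ of $\lambda_a$ is not forbidden and adjacent indices have different levels. At each step we must avoid at most $\sum_i\beta_i$ levels, where
\[
\beta_i=\omega(n_i/b_i)+v_\ell(b_i)+om_i+\tfrac54(m_i-1).
\]
Lemma~\ref{lem:factors} gives $m_i\leq\omega(b_i)$. Moreover, $p^{v-1}\geq v$ and $\ell^{v-1}\geq2v-1$ for all $v\geq1$. Therefore
\[
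\beta_i\leq\bigl(\tfrac54+o\bigr)\omega(n_i)+\max\{0,v_\ell(n_i)-1\}
\leq\bigl(\tfrac54+o\bigr)\sum_{p\mid\gcd(n_i,|S|)}\frac{(n_i)_{(p)}}{p}.
\]
By \eqref{eq:A},
\[
\sum_i\beta_i<\bigl(\tfrac54+o\bigr)\Bigl(2^e+\sum_{p\mid\,|S|,\ p\text{ odd}}p^{e-1}\Bigr)\leq\bigl(\tfrac54+o\bigr)\tau|S|^{e-2}.
\]
By Lemma~\ref{lem:ineq} the right hand side is at most \eqref{eq:supply}, so the choice is possible. Let $\eta$ be the resulting lift.

\emph{Transitivity.} Let $D\geq\eta(\Gamma)$ be transitive on the blocks of $\Omega_i$, and put $B=B_{i,\ell}$. It suffices to show that $(D_B)^B$ contains $N^B$.

Let $p$ divide $|S|$, and let $S'$ be any simple factor of $N$, say $S'\leq N_a$. Since $j(a)$ is not forbidden, $\lambda_a(P_{i,p}\cap Q_{j(a)})$ has index prime to $p$ in $N_a$. So $D$ has a subgroup that stabilizes $B_{i,p}$, normalizes $S'$, and induces on $S'$ a subgroup of $\mathrm{Inn}(S')$ of index prime to $p$. This holds for every $S'$, so after conjugating in $D$ we may replace $B_{i,p}$ by $B$. Letting $p$ vary, we conclude:
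\begin{equation}\label{eq:inner}
\text{the normalizer of $S'$ in $D_B$ induces all inner automorphisms of $S'$.}
\end{equation}

Now put $P=P_{i,\ell}$. Then $\eta(P)^B\leq N^B=\prod_aN_a^B$. If $\gamma\in P\cap Q_{j(a)}$, then the component of $\eta(\gamma)^B$ in $N_a^B$ is $\lambda_a(\gamma)^B$, because both induce the same automorphism of $N_a^B$. Hence the projection to $N_a^B$ kills $\eta(P\cap Q_{j(a)-1})^B$ and maps $\eta(P\cap Q_{j(a)})^B$ onto a subgroup of index prime to $\ell$. So $|N_a^B|_{(\ell)}$ divides
\[
\bigl[\eta(P\cap Q_{j(a)})^B:\eta(P\cap Q_{j(a)-1})^B\bigr].
\]
The indices $a$ with $N_a^B\neq1$ have different levels. Therefore $\eta(P)^B$ contains a Sylow $\ell$-subgroup of $N^B$. Thus $(D_B)^B$ meets every simple factor of $N^B$ nontrivially, and by \eqref{eq:inner} it contains every such factor.
\end{proof}

\subsection{Admissible degrees}
The words supplement and forcing make sense for any finite group $H$ with a normal subgroup $A$ and transitive actions on sets $\Omega_i$.

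\begin{proposition}\label{prop:forcing}
Let $A$ be a normal subgroup of a finite group $H$, and let $\mu\colon\Gamma\to H/A$ be a homomorphism. Let $\Omega_1,\ldots,\Omega_s$ be transitive $H$-sets whose cardinalities form an $e$-admissible tuple $\bfn$. If $(e,\bfn)$ is borderline, assume that $\mu$ is surjective. Then $\mu$ has a forcing lift $\Gamma\to H$.
\end{proposition}

\begin{proof}
If $e=1$, then all $\Omega_i$ are points, except perhaps for one set with two elements. If $A$ acts trivially on that set, then every lift is forcing. Otherwise we can lift the generator to an element that acts nontrivially on it.

Let $e\geq2$. We use induction on $|A|$. If $A=1$, then $H$ is the only supplement. Otherwise let $N\leq A$ be a minimal normal subgroup of $H$, and let $\bar\Omega_i$ be the set of $N$-orbits of $\Omega_i$. By induction $\mu$ has a lift $\bar\eta\colon\Gamma\to H/N$ that is forcing for the sets $\bar\Omega_i$. For any lift $\eta$ of $\bar\eta$, every supplement $D\geq\eta(\Gamma)$ is then transitive on each $\bar\Omega_i$. If $N$ is non-abelian, Lemma~\ref{lem:nonab} completes the proof.

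Suppose that $N$ is a $p$-group, and let $E\leq H$ be the preimage of $\bar\eta(\Gamma)$. Choose an $E$-orbit $Y_i\subseteq\Omega_i$ with $v_p(|Y_i|)\leq v_p(n_i)$. The $|Y_i|$ satisfy \eqref{eq:A} at $p$. If $e=p=2$, they also satisfy \eqref{eq:B}. Indeed, this is clear unless $(e,\bfn)$ is borderline. In that case $\mu$ is surjective, so $\bar\eta(\Gamma)$ is itself a supplement and $Y_i=\Omega_i$.

Lemma~\ref{lem:ab} now gives a lift $\eta$ that is transitive on each $Y_i$. A supplement $D\geq\eta(\Gamma)$ is transitive on $\bar\Omega_i$, and one of its orbits contains a whole $N$-orbit. So it is transitive on $\Omega_i$.
\end{proof}

We can now prove part (b) of Theorem~\ref{thm:main}. Outside the borderline case, apply Proposition~\ref{prop:forcing} with $\Gamma=\gal(M)$, and then Theorem~\ref{thm:crit}(a). If the $f_i$ are irreducible over $M$, then $H_M$ is transitive on each $\Omega_i$ and $\mu$ maps onto $H_M/A$. The proposition, applied to $H_M$, gives a solution whose image is a supplement in $H_M$ and hence is transitive on each $\Omega_i$. Again Theorem~\ref{thm:crit}(a) applies. Since $M/M$ is PAC, this also proves that admissibility is sufficient in part (a).

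\subsection{Inadmissible degrees}
Let $\Gamma=\gal(M)$ and suppose that $\bfn$ is not $e$-admissible. We shall find a finite quotient $G$ of $\Gamma$, a finite $G$-module $V$, and transitive $(V\rtimes G)$-sets $\Omega_i$ of cardinality dividing $n_i$, such that no lift $\Gamma\to V\rtimes G$ is transitive on all of them.

This is enough. Put $m_i=n_i/|\Omega_i|$. The group $(V\rtimes G)\times\prod_i\Z/m_i$ is transitive on each $\Omega_i\times\Z/m_i$. Realize it over $M(\bfT)$ by Proposition~\ref{prop:real}. Primitive elements of the fixed fields of point stabilizers give a family of degrees $\bfn$. Outside a proper closed subset of $\mathbb{A}^r$, an irreducible specialization of this family would give a lift that is transitive on all $\Omega_i$.

In both cases below we take for $G$ a finite quotient through which the action on $V$ and all cocycles $\Gamma\to V$ factor. The lifts are the maps $\gamma\mapsto(c(\gamma),\gamma)$ with $c\in Z^1(\Gamma,V)$. The sets $\Omega_i$ that we do not specify are points.

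\emph{Case 1: \eqref{eq:A} fails at $p$.} Let $\Gamma$ act on $V=\F_p$ through an epimorphism $\psi\colon\Gamma\to\{\pm1\}\subseteq\F_p^\times$, which is trivial if $p=2$. Then $h=\dim H^1(\Gamma,V)$ equals $e-1$ for odd $p$ and $e$ for $p=2$. Choose cocycles $z_1,\ldots,z_h$ whose classes form a basis, and let $W_t$ be the span of the first $t$ classes.

For $p\mid n_i$ put $t_i=\min\{h,v_p(n_i)-1\}$. The failure of \eqref{eq:A} gives $\sum p^{t_i}\geq p^h$. Hence there are cocycles $c_i$ such that the cosets $[c_i]+W_{t_i}$ cover $H^1(\Gamma,V)$. Indeed, choose them in order of decreasing $t_i$. At each step the part already covered is a union of cosets of $W_{t_i}$, so the next coset can be taken disjoint from it unless nothing is left.

Let $V\rtimes G$ act on $\Omega_i=V\times V^{t_i}$ by
\[
(v,\gamma)\cdot\bigl(x,(y_j)_j\bigr)=\bigl(v+\psi(\gamma)x-c_i(\gamma),\ (\psi(\gamma)y_j+z_j(\gamma))_j\bigr).
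\]
This action is transitive, because the $z_j$ restrict to linearly independent homomorphisms on $\ker\psi$, whose index is prime to $p$. Given a cocycle $c$, there are $i$ and $u_j,w\in\F_p$ with
\[
c-c_i=\sum_{j\leq t_i}u_jz_j+(1-\psi)w.
\]
The corresponding lift preserves the hyperplane $x=w+\sum_ju_jy_j$ of $\Omega_i$, so it is not transitive.

\emph{Case 2: $e=2$, $12\mid n_1$ and $6\mid n_2$.} Let $\Gamma$ act on $V=\F_4$ through an epimorphism $\psi\colon\Gamma\to\F_4^\times$. Then $H^1(\Gamma,V)$ is spanned over $\F_4$ by the class of one cocycle $z$. Let $H'$ be the subgroup of index $3$ in $V\rtimes G$ on which $\psi$ is trivial, and consider the epimorphisms
\[
\chi_1\colon H'\to\F_4,\quad(v,\gamma)\mapsto v+z(\gamma)^2,\qquad\qquad
\chi_2\colon H'\to\F_2,\quad(v,\gamma)\mapsto v+v^2.
\]
The sets $\Omega_i=(V\rtimes G)/\ker\chi_i$ have $12$ and $6$ elements. A lift $\eta$ is transitive on $\Omega_i$ only if $\chi_i\circ\eta$ is surjective on $\ker\psi$. The cocycle of $\eta$ agrees on $\ker\psi$ with $uz$ for some $u\in\F_4$. If $u=0$, then $\chi_2\circ\eta$ vanishes there. If $u\neq0$, then the map $y\mapsto uy+y^2$ of $\F_4$ is not surjective, and so neither is $\chi_1\circ\eta$. This completes the proof of Theorem~\ref{thm:main}.\qed

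\begin{remark}
For $s=1$ the counterexample can be taken absolutely irreducible. In Case~1 we then have $p^{h+1}\mid n_1$, and we may use the affine action of $V^{h+1}\rtimes G$ on $V^{h+1}$. Any $h+1$ classes in $H^1(\Gamma,V)$ are dependent, so every lift preserves an affine hyperplane.
\end{remark}

\section{Applications}
\subsection{Proof of Corollary~\ref{cor:random}}
For almost all $\boldsymbol\sigma$ the field $M=K_s(\boldsymbol\sigma)$ has free absolute Galois group of rank $e$ and is PAC over $K$, hence over every intermediate field. Condition (c) says that the one-term tuple $(n)$ is $e$-admissible, and such a tuple is never borderline. By Theorem~\ref{thm:main}, (b) implies (c) and (c) implies (a). Clearly (a) implies (b).\qed

\subsection{Proof of Corollary~\ref{cor:schinzel}}
Let $\mathcal G=Z_0+Z_1T+\cdots+Z_mT^m$ have indeterminate coefficients. The substitution $Z_0\mapsto\mathcal G$ is an automorphism of $K[Z_0,\ldots,Z_m,T]$. So the polynomials $f_i(T,\mathcal G)$ are irreducible and pairwise non-associate. The degree of $f_i(T,\mathcal G)$ in $T$ is $n_i$, since different monomials with $a+mb=n_i$ contribute different powers of $Z_m$ to the coefficient of $T^{n_i}$. Its derivative in $T$ is
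\[
\frac{\partial f_i}{\partial T}(T,\mathcal G)+\frac{\partial f_i}{\partial X}(T,\mathcal G)\,\mathcal G',
\]
which is nonzero because $T,\mathcal G,\mathcal G'$ are algebraically independent over $K$. Thus the $f_i(T,\mathcal G)$ form a family of degrees $\bfn$ with parameters $Z_0,\ldots,Z_m$, and Theorem~\ref{thm:main}(b) applies.\qed

\subsection{A polynomial of squarefree degree outside Theorem~\ref{thm:old}}\label{sec:example}
Let $L/\mathbb{Q}$ be Galois with group $G=\{\pm1\}\times S_{11}$, and let $H=(\Z/15\rtimes\{\pm1\})\times S_{11}$ act on $\Z/15\times\{1,\ldots,11\}$. By Proposition~\ref{prop:real} this is the Galois group of an irreducible polynomial of degree $165$, with $A=\Z/15$. Embed the dihedral group of order $30$ in $G$ by its quadratic character $\psi$ and by an action with orbits of lengths $3,3,5$. A set of pairs $\boldsymbol\sigma\in\gal(\mathbb{Q})^2$ of positive measure maps to generators of this subgroup. So it is the image of $\gal(M)$ for some PAC extension $M/\mathbb{Q}$ with $\gal(M)$ free of rank $2$.

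Let $p\in\{3,5\}$ and let $\gal(M)$ act on $\Z/p$ through $\psi$. There are $p^2$ cocycles $\gal(M)\to\Z/p$. The dihedral quotient of order $2p$ already has $p^2$ cocycles, so all of them factor through it. Hence, under any solution over $M$, the stabilizer of a point in an orbit of length $p$ acts on $\Z/p$ through a group of order at most $2$. So no orbit of the image of a solution contains an $A$-orbit, and by Remark~\ref{rem:old} the hypothesis of Theorem~\ref{thm:old} fails for $M$. A forcing solution over $M$ exists nonetheless, by Proposition~\ref{prop:forcing}.

\end{document}
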